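\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\OO}{\mathscr O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ff}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\tup}[1]{\mathbf{#1}}
\DeclareMathOperator{\tp}{tp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Monadic dependence is not stability plus twin-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monadic dependence is the limit of tractability of first-order logic on hereditary graph classes. It has two well-understood extremes: monadically stable classes, which define no long orders, and classes of bounded twin-width, which can be totally ordered without losing dependence. It has been suggested that every monadically dependent class decomposes into parts of these two kinds. We show that no such decomposition exists in the sense of first-order transductions. We construct an explicit monadically dependent class $\CC$, of bounded local cliquewidth, with the following properties.
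\begin{itemize}
\item $\CC$ is not a transduction of any monadically dependent class of structures in which every relation is stable or has bounded twin-width. In particular, $\CC$ has no monadically dependent model consisting of a tree order and a sparse graph.
\item $\CC$ is not quasi-isometric to any nowhere dense class.
\end{itemize}
The first property is not specific to twin-width. The same method yields the following.
\begin{itemize}
\item For every monadically dependent graph class $\OO$, there is a monadically dependent class that cannot be obtained in this way from stable relations and relations transducible from $\OO$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A class of graphs is \emph{monadically dependent} if no first-order transduction produces all graphs from it. Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT} recently proved that first-order model checking is fixed-parameter tractable on such classes. The notion grew out of two separate theories. One concerns sparse graphs and, more generally, \emph{monadically stable} classes, which do not transduce long linear orders. The other is the theory of \emph{twin-width}~\cite{tww1}: a class has bounded twin-width exactly when its graphs can be linearly ordered so that the resulting class is monadically dependent~\cite{tww4}. First-order logic on the ordered side is understood in detail. In particular, Gajarsk\'y, Pilipczuk, Przybyszewski, and Toru\'nczyk~\cite{types} described how types evolve along a contraction sequence, and derived enumeration algorithms and optimal bounds on VC density.

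It is natural to ask whether these two theories together account for all of monadic dependence. Gajarsk\'y, Pilipczuk, and Toru\'nczyk~\cite[Section~1]{GPT} suggested informally that they might. Every structure from a monadically dependent class would split into orderless parts, handled by stability, and ordered parts, handled by twin-width.

The most concrete form of this idea uses \emph{tree-ordered weakly sparse} structures. Such a structure consists of the ancestor relation of a rooted tree, together with relations whose Gaifman graph excludes a fixed biclique as a subgraph. Every class of bounded twin-width is a transduction of a monadically dependent class of such structures, namely of its twin-models~\cite{perm}. Trivially, so is every transduction of a nowhere dense class. Buffi\`ere, Lin, Ne\v{s}et\v{r}il, Ossona de Mendez, and Siebertz~\cite{tows} recently characterized the monadically dependent classes of tree-ordered weakly sparse structures. The obvious candidate for a general structure theorem is therefore the following statement.
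\begin{quote}
$(\dagger)$ Every monadically dependent class of graphs is a transduction of a monadically dependent class of tree-ordered weakly sparse structures.
\end{quote}

A general decomposition theorem is known in terms of \emph{merge-width}~\cite{mw}, which extends both twin-width and bounded expansion. Dreier, M\"ahlmann, Pilipczuk, and Toru\'nczyk~\cite{DMPT} proved that in every monadically dependent class, $n$-vertex graphs have merge-width $n^{o(1)}$ at every fixed radius. Sparse graphs already show that $n^{o(1)}$ cannot be replaced by a constant. This leaves open the possibility that all of the excess comes from the orderless parts.

\paragraph*{Our contribution.}
We refute $(\dagger)$, together with a much more permissive version of it.

\begin{theorem}\label{thm:tww}
There is a monadically dependent class of graphs, of bounded local cliquewidth, that is not a transduction of any monadically dependent class of structures in which every relation is stable, or is binary and has bounded twin-width.
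\end{theorem}

Here the conditions are imposed on each relation separately. So one may use any finite number of tree orders, linear orders and graphs of bounded twin-width, combined with stable relations of any arity. Some assumption on the combination is necessary, because every graph is encoded by its $1$-subdivision, whose edge relation is stable. We only assume that the combination is monadically dependent, as it must be in any characterization of monadic dependence.

Theorem~\ref{thm:tww} is the case $g=1$ of our main result. Call a binary relation \emph{$g$-thin} if its restriction to any $m$ elements has radius-$6$ merge-width $O(g(m))$; see Section~\ref{sec:prelims}. Relations of bounded twin-width, or of bounded merge-width, are $1$-thin.

\begin{theorem}\label{thm:main}
Let $g\colon\N\to[1,\infty)$ be nondecreasing with $g(m)=m^{o(1)}$. There is a monadically dependent class of graphs $\CC_g$, of bounded local cliquewidth, that is not a transduction of any monadically dependent class of structures in which every relation is stable, or is binary and $g$-thin.
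\end{theorem}

By~\cite{DMPT}, the edge relation of every monadically dependent class is $g$-thin for some subpolynomial $g$. So the theorem would fail for $g(m)=m^\varepsilon$, for any $\varepsilon>0$. It also follows that no other fixed source of order can take the place of twin-width.

\begin{corollary}\label{cor:none}
Let $\OO_1,\OO_2,\ldots$ be monadically dependent classes of graphs. There is a monadically dependent class of graphs that is not a transduction of any monadically dependent class of structures in which every relation is stable, or is binary and transducible from some $\OO_i$.
\end{corollary}

The classes $\CC_g$ also differ from sparse classes in their large-scale geometry. Drabik et al.~\cite{variants} proved that every class of bounded merge-width is quasi-isometric to a class of bounded expansion. We show that the corresponding statement for monadic dependence is false.

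\begin{theorem}\label{thm:qi}
No class $\CC_g$ embeds quasi-isometrically into a nowhere dense class.
\end{theorem}

The construction is simple. We take the reachability order of a layered digraph that branches both forwards and backwards, and whose girth is much larger than its height. Locally this is the order of an oriented tree, which is why it is tame. Globally, it cannot be rooted.

The proof of Theorem~\ref{thm:main} has two ingredients. First, we show that thin relations \emph{are} rooted: every long ladder has an end that determines, up to interleaving and a few bits of advice, how the ladder continues. For this we study the first time at which two vertices become close, a device taken from~\cite{types}. Second, we show that every order defined by a formula can be traced to a ladder in a single relation, consistently for chains that overlap. This refines the theorem that monadically dependent classes with a stable edge relation are monadically stable~\cite{rwstab}. It relies on the f.s.\ dichotomy of Shelah~\cite{shelah} and Braunfeld and Laskowski~\cite{BL}. Both ingredients apply to arbitrary structures satisfying their hypotheses, not just to our examples.

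Our results do not exclude a structure theorem in which the ordered parts may come from arbitrary classes of \emph{locally} bounded twin-width. We leave this open.

\paragraph*{Organization.}
Section~\ref{sec:prelims} fixes the definitions, and Section~\ref{sec:construction} constructs $\CC_g$. The two ingredients are developed in Sections~\ref{sec:ladders} and~\ref{sec:witnesses}. They are combined in Section~\ref{sec:main}, which proves Theorems~\ref{thm:tww} and~\ref{thm:main} and Corollary~\ref{cor:none}. Theorem~\ref{thm:qi} is proved in Section~\ref{sec:qi}.

\section{Preliminaries}\label{sec:prelims}

We write $[t]=\{1,\ldots,t\}$. Logarithms are binary, and boldface letters denote finite tuples.

\paragraph*{Transductions.}
Classes consist of finite structures over a finite relational signature. A \emph{transduction} takes a fixed number of disjoint copies of a structure, links the copies of each element by an equivalence relation, and adds a fixed number of arbitrary unary predicates. It then defines a new universe and new relations by fixed first-order formulas. A class $\CC$ is a \emph{transduction of} $\DD$ if one transduction produces all members of $\CC$ from members of $\DD$. Transductions compose, so they preserve monadic dependence. They also preserve bounded twin-width~\cite{tww1} and bounded merge-width~\cite{mw}.

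\paragraph*{Ladders.}
A \emph{ladder} for a binary relation $R$ is a sequence of pairs $(x_i,y_i)$ such that $R(x_i,y_j)$ has one truth value for all $i<j$, and the other truth value for all $i>j$. In a bipartite graph, the $x_i$ are taken from the first side and the $y_i$ from the second. A relation of any arity is \emph{stable} in a class if, for every way of splitting its arguments into two tuples, the resulting binary relation on tuples has ladders of bounded length only. Unary relations, equivalence relations, and relations whose Gaifman graphs exclude a biclique are stable.

\paragraph*{Merge sequences.}
A \emph{merge sequence}~\cite{mw} of a graph on vertex set $V$ is a sequence $(\Pp_1,E_1),\ldots,(\Pp_m,E_m)$ such that:
\begin{itemize}
\item $\Pp_1,\ldots,\Pp_m$ are successively coarser partitions of $V$, from singletons to a single part;
\item $\emptyset=E_1\subseteq\dots\subseteq E_m=\binom V2$; and
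\item for any two parts of $\Pp_\sigma$, possibly equal, the pairs between them that are not in $E_\sigma$ are all edges or all non-edges.
\end{itemize}
The indices $\sigma$ are called \emph{times}, and pairs in $E_\sigma$ are \emph{resolved} at time $\sigma$. Distances and balls \emph{at time $\sigma$} are taken in the graph $(V,E_\sigma)$. The \emph{radius-$r$ width} of the sequence is the largest number of parts of $\Pp_{\sigma-1}$ met by a ball of radius $r$ at time $\sigma$, over all $\sigma\ge2$. The \emph{radius-$r$ merge-width} of the graph is the least radius-$r$ width of a merge sequence. The conditions on $E_1$ and $E_m$ are a harmless normalization. By deleting repeated steps we may assume that $m\le|V|^2$.

\begin{definition}
For a binary relation $R$ and a set $X$, let $B_R[X]$ be the bipartite graph on two copies of $X$ in which $x$ on the first side is adjacent to $y$ on the second side if $R(x,y)$ holds. The relation $R$ is \emph{$g$-thin} in a class $\DD$ if $B_R[X]$ has radius-$6$ merge-width $O(g(|X|))$, for all subsets $X$ of structures in $\DD$.
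\end{definition}

Bounded twin-width implies bounded merge-width~\cite{mw}, and $B_R[X]$ is obtained from $R$ by a transduction. So relations of bounded twin-width or merge-width are $1$-thin.

\paragraph*{Indiscernibles.}
A sequence of tuples is \emph{indiscernible} over a set if all its increasing subsequences of a given finite length have the same type over that set. Two sequences are \emph{mutually indiscernible} if each is indiscernible over the other. We use in the standard way Ramsey's theorem, its product version, and compactness to obtain indiscernible sequences and arrays with prescribed infinite index sets.

For $M\subseteq A$, the type $\tp(B/A)$ is \emph{finitely satisfiable in $M$} if every formula with parameters from $A$ that holds for a tuple from $B$ also holds for a tuple from $M$. Every model of the common theory of a monadically dependent class has a monadically dependent theory, see~\cite{BL2}. Hence the \emph{f.s.\ dichotomy} applies to it.

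\begin{theorem}[\cite{shelah,BL}]\label{thm:fs}
Let $N$ be a model of the common theory of a monadically dependent class, and let $M$ be an elementary substructure of $N$. Suppose $M\subseteq A\subseteq N$, $B\subseteq N$, and $\tp(B/A)$ is finitely satisfiable in $M$. Then for every $e\in N$, at least one of $\tp(B\cup\{e\}/A)$ and $\tp(B/A\cup\{e\})$ is finitely satisfiable in $M$.
\end{theorem}

In~\cite{BL} this is stated for finite $A\setminus M$ and $B$. The general form follows, since a failure of finite satisfiability is witnessed by finitely many elements.

\section{The construction}\label{sec:construction}

Fix $g$ as in Theorem~\ref{thm:main}. For every $n\ge2$, choose an integer $L=L_n\ge n$ such that
\begin{equation}\label{eq:L}
g\bigl(2^{10nL}\bigr)\cdot 10nL\le 2^{L/n}.
\end{equation}
This is possible because $g(m)=m^{o(1)}$.

We use Margulis' construction of graphs of large girth~\cite{margulis}. The integer matrices
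\[
\alpha=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
generate a free group, and a word of length at most $nL$ has entries of absolute value at most $3^{nL}$. Let $\Gamma$ be the group they generate modulo $4^{nL}$. Then $|\Gamma|\le2^{8nL}$, and no nonempty reduced word of length at most $nL$ is trivial in $\Gamma$.

Let $H_n$ be the digraph whose \emph{nodes} are the pairs $(\gamma,i)\in\Gamma\times\{0,\ldots,L\}$, with arcs from $(\gamma,i)$ to $(\gamma\alpha,i+1)$ and to $(\gamma\beta,i+1)$ for $i<L$. We call $i$ the \emph{layer} of $(\gamma,i)$. The underlying graph of $H_n$ has girth greater than $nL$. Write $u\le v$ if there is a directed path from $u$ to $v$.

\begin{definition}
Let $G_n$ be the bipartite graph with two vertices $v^-,v^+$ for every node $v$ of $H_n$, in which $u^-$ is adjacent to $v^+$ if and only if $u\le v$. We set $\CC_g=\{G_n: n\ge2\}$.
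\end{definition}

\begin{lemma}\label{lem:local}
The class $\CC_g$ has bounded local cliquewidth and is monadically dependent.
\end{lemma}
\begin{proof}
Fix $r$ and let $n\ge2r+3$. The nodes involved in a ball of radius $r$ in $G_n$, and all directed paths between them, lie in a ball of radius $(r+1)L$ in the underlying graph of $H_n$. By the girth bound, the latter ball induces a tree. So the former is obtained from an oriented tree by a fixed monadic second-order transduction, and its cliquewidth is bounded by an absolute constant~\cite{CE}. Only finitely many $n$ are excluded for each $r$, so the local cliquewidth is bounded. Classes of bounded local cliquewidth are monadically dependent~\cite{GT,lcw}.
\end{proof}

A \emph{full path} is a directed path from layer $0$ to layer $L$. There are $|\Gamma|\,2^L\le2^{9nL}$ of them. Given $T\le L$, put $\delta=\lfloor L/T\rfloor$. For $i\in[T]$, the \emph{$i$th checkpoint} of a full path is its node in layer $i\delta$. The next lemma says that every dense set of full paths branches in both directions.

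\begin{lemma}\label{lem:fan}
Let $\Ff$ contain at least a $t2^{-\delta}$ fraction of all full paths, let $1\le k<T$, and let $K$ be one of the sets $\{1,\ldots,k\}$ and $\{k+1,\ldots,T\}$. Then $\Ff$ contains $t$ paths that have the same checkpoints at the indices in $K$, and such that checkpoints of different paths at indices outside $K$ are incomparable.
\end{lemma}
\begin{proof}
Nodes outside the last layer have out-degree $2$, and nodes outside the first layer have in-degree $2$. So the two cases are symmetric, and we take $K=\{1,\ldots,k\}$. By averaging, there is a path from layer $0$ to a node $u$ in layer $k\delta$ such that $\Ff$ contains at least a $t2^{-\delta}$ fraction of its extensions. It has $2^\delta$ continuations to layer $(k+1)\delta$, and each of these extends to the same number of full paths. Hence at least $t$ continuations occur in $\Ff$. Pick a member of $\Ff$ for each of $t$ of them. If two of these paths had comparable checkpoints with indices above $k$, there would be two different directed paths from $u$ to the same node. This would give a cycle of length at most $2L$.
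\end{proof}

\section{Ladders in merge sequences}\label{sec:ladders}

In this section we show that ladders in graphs of small merge-width can branch in essentially one direction only. For a bipartite graph $B$, we write $B(x,y)$ for the truth value of the adjacency of $x$ and $y$.

\begin{lemma}\label{lem:root}
For every $t$ there are $\ell$ and $C$ such that the following holds. Let $B$ be a bipartite graph with $N\ge2$ vertices and radius-$6$ merge-width at most $w$. Then the ladders of length $\ell$ in $B$ can be labelled using at most $C(w\log N)^C$ labels so that:
\begin{itemize}
\item Each label specifies sets $S,F\subseteq[\ell]$ of size $t$, one of which entirely precedes the other.
\item Suppose three ladders $(x^s_i,y^s_i)_{i\in[\ell]}$, for $s=1,2,3$, have the same label and agree at three indices from $S$. Then for all distinct $i,j\in F$ there are $s<s'$ with
\[
B(x_i^s,y_j^{s'})=B(x_i^s,y_j^s).
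\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a merge sequence of radius-$6$ width at most $w$ and length at most $N^2$. The label will record the value $B(x_1,y_2)$, so $B(x_i^s,y_j^s)$ does not depend on $s$ when $i\ne j$. We will ensure the following for all distinct $i,j\in F$.
\begin{quote}
$(*)$ There is a time $\sigma$ at which $x_i^s$ and $y_j^s$ are at distance greater than $3$ for each $s$, and at which either $x_i^1,x_i^2,x_i^3$ or $y_j^1,y_j^2,y_j^3$ lie in a single part.
\end{quote}
This suffices. Indeed, the walk $x_i^2,y_j^3,x_i^1,y_j^2$ cannot consist of pairs resolved at time $\sigma$. So some pair $x_i^sy_j^{s'}$ with $s<s'$ is unresolved. It lies between the same two parts as one of the unresolved pairs $x_i^sy_j^s$ and $x_i^{s'}y_j^{s'}$, and therefore has the same adjacency.

\medskip\noindent\emph{Addresses and ranks.}
The label will contain two kinds of numbers. For every vertex $v$ and time $\sigma\ge2$, number the at most $w$ parts of $\Pp_{\sigma-1}$ that meet the ball of radius $6$ around $v$ at time $\sigma$. For $u$ in this ball, the \emph{address of $u$ from $(v,\sigma)$} is the number of its part. Vertices with the same address from $(v,\sigma)$ share a part at time $\sigma-1$, and hence at time $\sigma$.

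The pairs $(A,\sigma)$ with $A\in\Pp_\sigma$ form a tree with at most $N^3$ nodes, where the parent of $(A,\sigma)$ is the pair $(A',\sigma+1)$ with $A\subseteq A'$. By recursively removing centroids, assign \emph{ranks} to its nodes, with at most $4\log N$ possible values, so that the path between any two nodes of equal rank contains a node of higher rank. Every path in the tree then has a unique node of highest rank, its \emph{peak}. If two paths intersect and their peaks have equal ranks, then their peaks coincide.

\medskip\noindent\emph{Homogenizing a ladder.}
Consider one ladder $(x_i,y_i)_{i\in[\ell]}$. For $i<j$, let $\tau_{ij}\ge2$ be the first time at which one of the pairs $x_iy_j$ and $x_jy_i$ is at distance at most $3$. By Ramsey's theorem, pass to a large set of indices on which the same one of these two pairs always attains $\tau_{ij}$, and on which comparisons between the numbers $\tau_{ij}$ depend only on the relative order of the indices.

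Property $(*)$ is unaffected by reversing the order of indices and by exchanging the letters $x$ and $y$. Using the first operation and then the second, we may assume that
\begin{itemize}
\item $\tau_{ac}\le\tau_{bd}$ for all $a<b<c<d$; and
\item for all $i<j$, the vertices $x_i$ and $y_j$ are at distance at most $3$ from time $\tau_{ij}$ on.
\end{itemize}
Keep every second index, discarding the first and the last one. On the remaining set $Q$, one of the following holds for all $i<j$ and $k<l$:
\[
\text{(A)}\quad i<k\ \Longrightarrow\ \tau_{ij}\le\tau_{kl},\qquad\qquad
\text{(B)}\quad j<l\ \Longrightarrow\ \tau_{ij}<\tau_{kl}.
\]
To see this, suppose first that $\tau_{ad}\le\tau_{bc}$ for $a<b<c<d$. Given $i<k$, take discarded indices $i'$ just after $i$ and $j'>\max(j,l)$. Then $\tau_{ij}\le\tau_{i'j'}\le\tau_{kl}$. Otherwise $\tau_{bc}<\tau_{ad}$ for $a<b<c<d$. Given $j<l$, take discarded indices $k'<\min(i,k)$ and $l'$ just before $l$. Then $\tau_{ij}<\tau_{k'l'}\le\tau_{kl}$.

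The label records the sets of indices, the symmetries used, and the case that applies, both above and below. There are boundedly many possibilities for these data. We take $\ell$ large enough for all applications of Ramsey's theorem. In each case, $a<b<c$ denote the indices from $S$ at which the three ladders agree.

\medskip\noindent\emph{Case (A).}
Let $S$ be the first $t$ indices of $Q$, and let $F$ be the next $t$. For $a<b<c$ in $S$ and $j\in F$ we have $\tau_{aj}\le\tau_{bc}$. So $y_j$ has an address from $(x_a,\tau_{bc})$. Record all these addresses.

The three ladders have the same $x_a$ and the same $\tau_{bc}$. Thus, for each $j\in F$, the vertices $y_j^s$ share a part at time $\sigma=\tau_{bc}-1$. For $i<j$ in $F$ we have $\tau_{ij}\ge\tau_{bc}>\sigma$ in each ladder. This gives $(*)$.

\medskip\noindent\emph{Case (B).}
Consider indices $p_1<\dots<p_{10}$ in $Q$, and abbreviate $\theta_q=\tau_{p_{q-1}p_q}$. By (B), the times $\theta_q$ are strictly increasing. Moreover, for $e<f$,
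\begin{equation}\label{eq:B}
\tau_{p_ep_f}<\theta_q\quad\text{if }f<q,\qquad\qquad \tau_{p_ep_f}>\theta_q\quad\text{if }f>q.
\end{equation}
For $z\in\{x,y\}$, the parts containing $z_{p_2}$ at times $\theta_3,\ldots,\theta_9$ and at all times in between form a path $\pi_z$ in the tree. Let $\sigma_z$ be the time of its peak.

By Ramsey's theorem, shrink $Q$ to $20t$ indices so that for each $z$, the truth of $\sigma_z\ge\theta_6$ does not depend on $p_1,\ldots,p_{10}$. For all choices of $p_1,\ldots,p_{10}$ and $z$, record the rank of the peak of $\pi_z$, as well as the addresses mentioned in the relevant subcase below. Let $S\cup F$ consist of every tenth index of $Q$, starting from the tenth.

Suppose first that $\sigma_z\ge\theta_6$ for some $z$. Let $S$ precede $F$. Given $i<j$ in $F$, choose the ten indices so that
\[
(p_1,p_2,p_3,p_4,p_{10})=(a,b,c,i,j).
\]
The three ladders have the same $z_{p_2}$ and $\theta_3$, so their paths $\pi_z$ start at the same node. Hence they have the same peak, and the same time $\sigma=\sigma_z$. By~\eqref{eq:B}, at this time $y_{p_4}$ is within distance $3$ of $x_{p_1}$, and $x_{p_4}$ is within distance $6$ of $x_{p_1}$, through $y_{p_5}$. The addresses of $x_{p_4}$ and $y_{p_4}$ from $(x_{p_1},\sigma)$ are recorded. So at time $\sigma$ the vertices $x_i^s$ share a part, and so do the vertices $y_i^s$. Finally, $\tau_{ij}>\theta_9\ge\sigma$ in each ladder. This gives $(*)$ for both $(i,j)$ and $(j,i)$.

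Suppose now that $\sigma_x,\sigma_y<\theta_6$. Let $F$ precede $S$. Given $i<j$ in $F$, choose the ten indices so that
\[
(p_2,p_7,p_8,p_9,p_{10})=(i,j,a,b,c).
\]
The three ladders have the same $y_{p_8}$ and $\theta_9$. By~\eqref{eq:B}, at time $\theta_9$ the vertex $x_{p_2}$ is within distance $3$ of $y_{p_8}$, and $y_{p_2}$ is within distance $6$ of $y_{p_8}$, through $x_{p_1}$. The addresses of $x_{p_2}$ and $y_{p_2}$ from $(y_{p_8},\theta_9)$ are recorded. So for each $z$, the three paths $\pi_z$ end at the same node, and hence have the same peak. That is, the time $\sigma_z$ is the same for the three ladders, and the vertices $z_i^s$ share a part at that time. Finally, $\tau_{ij}>\theta_6>\sigma_z$ in each ladder. Taking $z=x$ gives $(*)$ for $(i,j)$, and taking $z=y$ gives it for $(j,i)$.

In every case, the number of recorded addresses and ranks is bounded in terms of $t$. This gives the bound on the number of labels.
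\end{proof}

\section{Least witnesses}\label{sec:witnesses}

Throughout this section, $\DD$ is a monadically dependent class over a signature $\Sigma$. Equip every structure in $\DD$ with an arbitrary linear order $\prec$. The ordered class need not be monadically dependent, and we use $\prec$ only to choose witnesses.

For a $\Sigma$-formula $\eta(\tup u,z)$, let $f_\eta(\tup u)$ be the $\prec$-least $z$ satisfying $\eta(\tup u,z)\vee\neg\exists z'\,\eta(\tup u,z')$. A \emph{term} is a composition of such functions, where variables also count as terms. A \emph{model} means a model of the common theory of the ordered structures. Indiscernibility always refers to the signature $\Sigma\cup\{\prec\}$. Put $\kappa=2^{2^{\aleph_0}}$ and $\lambda=\kappa^{++}$.

\subsection{Cuts}

\begin{definition}
A \emph{cut} of a model $N$ is a pair $(A,B)$ with $A\cup B=N$ such that finite tuples from $A$ have at most $\kappa$ different $\Sigma$-types over $B$, and finite tuples from $B$ have at most $\kappa$ different $\Sigma$-types over $A$.
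\end{definition}

The first lemma is a standard consequence of the f.s.\ dichotomy, compare~\cite{BL}.

\begin{lemma}\label{lem:cut}
If $I$ and $J$ are infinite, mutually indiscernible sequences of tuples in a model $N$, then $N$ has a cut $(A,B)$ with $I\subseteq A$ and $J\subseteq B$.
\end{lemma}
\begin{proof}
Cuts restrict to elementary substructures, so we may enlarge $N$. Prepend to $J$ a sequence $J_0$ of order type $\omega$, preserving mutual indiscernibility. Let $M$ be the definable closure of $J_0$ in the ordered signature. It is countable. It is an elementary substructure, because every nonempty definable set has a least element.

A formula with parameters from $M\cup I$ involves only finitely many members of $J_0$. If it holds for some members of $J$, then it holds for sufficiently late members of $J_0$. So the $\Sigma$-type of $J$ over $M\cup I$ is finitely satisfiable in $M$. Apply Theorem~\ref{thm:fs} to the elements of $N$ one at a time, taking unions at limit stages. We obtain sets $A\supseteq M\cup I$ and $B\supseteq J$ that cover $N$, such that the $\Sigma$-type of $B$ over $A$ is finitely satisfiable in $M$.

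The type over $A$ of a $k$-tuple from $B$ is determined by an ultrafilter on $M^k$. The type over $B$ of a tuple from $A$ is determined by its type over $M$. In both cases there are at most $\kappa$ possibilities.
\end{proof}

Although terms are defined using $\prec$, they respect cuts.

\begin{lemma}\label{lem:transfer}
Let $(A,B)$ be a cut, let $f$ be a term, and let $\tup a$ be a tuple from $A$. Then at most $\kappa$ elements of $A$ have the form $f(\tup a,\tup b)$ with $\tup b$ a tuple from $B$. The same holds with $A$ and $B$ exchanged.
\end{lemma}
\begin{proof}
We use induction on $f$. For variables, note that $|A\cap B|\le\kappa$, since distinct elements of $A\cap B$ have distinct types over $A$. Now let $f=f_\eta(f_1,\ldots,f_k)$. By induction, there is a set $Z\subseteq A$ of size at most $\kappa$ such that all values $f_i(\tup a,\tup b)$ lie in $Z\cup B$. Classify the tuples $\tup b$ by which of these values lie in $Z$, by what those values are, and by the $\Sigma$-type over $A$ of the tuple of the remaining values. There are at most $\kappa$ classes.

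Suppose $\tup b,\tup b'$ lie in one class, and $f(\tup a,\tup b)$ and $f(\tup a,\tup b')$ both lie in $A$. These elements are the minima of two $\Sigma$-definable sets that have the same intersection with $A$. Hence they are equal.
\end{proof}

\begin{lemma}\label{lem:one}
Let $(\tup a_i)$ and $(\tup b_s)$ be infinite, mutually indiscernible sequences, and let $f$ be a term. Then $f(\tup a_i,\tup b_s)$ does not depend on $i$, or does not depend on $s$.
\end{lemma}
\begin{proof}
Otherwise, by indiscernibility, $f(\tup a_i,\tup b_s)$ is injective in each index when the other is fixed. We may assume that both sequences are indexed by $\lambda$. Take a cut $(A,B)$ from Lemma~\ref{lem:cut}. By Lemma~\ref{lem:transfer}, for every $i$ there are at most $\kappa$ indices $s$ with $f(\tup a_i,\tup b_s)\in A$. So there is an $s$ with $f(\tup a_i,\tup b_s)\in B$ for all $i<\kappa^+$. This contradicts Lemma~\ref{lem:transfer} with the sides exchanged.
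\end{proof}

\subsection{Lifting a chain to a ladder}

A \emph{$\phi$-chain}, for a formula $\phi(u,v)$, is a sequence of elements $v_i$ such that for $i\ne j$, $\phi(v_i,v_j)$ holds if and only if $i<j$.

\begin{lemma}\label{lem:lift}
Suppose every relation of $\DD$ is stable or binary, and let $\phi(u,v)$ be a $\Sigma$-formula. There is a finite set $\Lambda$ of triples $(R,f,h)$, where $R\in\Sigma$ is not stable and $f,h$ are terms, with the following property. For every $\ell$ there is $T$ such that every $\phi$-chain of length $T$ in a structure from $\DD$ has a subsequence $v_1,\ldots,v_\ell$ for which
\[
\bigl(f(v_i,\tup c),\,h(v_i,\tup c)\bigr)_{i\in[\ell]}
\]
is a ladder for $R$, for some $(R,f,h)\in\Lambda$ and some tuple $\tup c$.
\end{lemma}
\begin{proof}
Say that a $\Sigma$-formula $\psi$ \emph{orders} an indiscernible sequence $(\tup a_i)_{i\in\mathbb Q}$ if $\psi(\tup a_0,\tup a_1)$ and $\psi(\tup a_1,\tup a_0)$ have different truth values. We first prove the following by induction on $\psi$.

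\begin{claim}\label{cl:lift}
For every $\psi$ there is a finite set $\Lambda_\psi$ of triples as above such that whenever $\psi$ orders $(\tup a_i)$, there are $(R,f,h)\in\Lambda_\psi$ and $\tup c$ for which the pairs $(f(\tup a_i,\tup c),h(\tup a_i,\tup c))$ form a ladder for $R$ on some open interval of $\mathbb Q$.
\end{claim}

If $\psi$ is atomic and orders a sequence, then its relation is neither equality nor stable. So it is binary, and it takes one argument from each of the two tuples. We let $f$ and $h$ be the corresponding coordinates. If $\psi$ is a Boolean combination, then one of its constituents orders the sequence.

Let $\psi(\tup u,\tup u')=\exists z\,\eta(\tup u,\tup u',z)$. After possibly reversing the sequence, $\psi(\tup a_i,\tup a_j)$ holds for $i<j$ and fails for $i>j$. For $i<j$ put $z_{ij}=f_\eta(\tup a_i,\tup a_j)$. The sequences $(\tup a_i)_{i<0}$ and $(\tup a_j)_{j>0}$ are mutually indiscernible. By Lemma~\ref{lem:one} and indiscernibility, $z_{ij}$ depends only on $i$, or only on $j$.

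In the first case, put $z_i=f_\eta(\tup a_i,\tup a_0)$ for $i<0$. The sequence $(\tup a_iz_i)_{i<0}$ is indiscernible. On it, $\eta(\tup a_i,\tup a_j,z_i)$ holds for $i<j$, since $z_i=z_{ij}$. It fails for $i>j$, since then $\psi(\tup a_i,\tup a_j)$ fails. So $\eta$ orders this sequence, and we apply the induction hypothesis, adding $\tup a_0$ to the parameters. In the second case, put $z_j=f_\eta(\tup a_0,\tup a_j)$ for $j>0$, and argue in the same way with $\eta(\tup a_i,\tup a_j,z_j)$. Only finitely many triples arise, which proves Claim~\ref{cl:lift}.

Let $\Lambda=\Lambda_\phi$, and suppose that no $T$ works for some $\ell$. As $\Lambda$ is finite, the failure of the conclusion for $v_1,\ldots,v_\ell$ is a first-order property in the ordered signature. Ramsey's theorem and compactness give an indiscernible $\phi$-chain indexed by $\mathbb Q$ in which all subsequences of length $\ell$ fail. This contradicts Claim~\ref{cl:lift}.
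\end{proof}

\section{Stable and thin relations do not suffice}\label{sec:main}

We can now prove Theorem~\ref{thm:main}. In view of Lemma~\ref{lem:local}, suppose for contradiction that $\CC_g$ is a transduction of a monadically dependent class $\DD$ in which every relation is stable, or is binary and $g$-thin.

Copying and adding unary predicates preserve these assumptions on $\DD$. Indeed, the new relations are stable, and boundedly many disjoint copies of a stable relation form a stable relation. For a thin relation, run the merge sequences of the copies one after another, resolving the pairs between different copies only at the end.

Note also that $u\le v$ in $H_n$ if and only if every neighbor of $v^-$ in $G_n$ is a neighbor of $u^-$. So we may assume that there are a formula $\phi(u,v)$ and structures $M_n\in\DD$ such that the nodes of $H_n$ are elements of $M_n$, and $\phi$ defines $\le$ on them. Order the structures in $\DD$ arbitrarily, and let $\Lambda$ be given by Lemma~\ref{lem:lift}.

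\subsection{Finding many branches}

\begin{lemma}\label{lem:array}
For every $t$ there are $n$, a triple $(R,f,h)\in\Lambda$, elements $u_a$ and $v_i^s$ of $M_n$, and tuples $\tup c^s$ in $M_n$, for $a,i,s\in[t]$, with the following properties. Write $x_i^s=f(v_i^s,\tup c^s)$ and $y_i^s=h(v_i^s,\tup c^s)$.
\begin{enumerate}
\item\label{it:branch} For $i<j$, the formula $\phi(v_i^s,v_j^{s'})$ holds if and only if $s=s'$.
\item\label{it:ladder} For every $s$, both $(f(u_a,\tup c^s),h(u_a,\tup c^s))_a$ and $(x_i^s,y_i^s)_i$ are ladders for $R$.
\item\label{it:cross} Consider three values of $s$. Suppose that for each of three indices $a$, the pair $(f(u_a,\tup c^s),h(u_a,\tup c^s))$ is the same for these three values. Then for all $i\ne j$, there are $s<s'$ among these values such that $R(x_i^s,y_j^{s'})\leftrightarrow R(x_i^s,y_j^s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\ell$ and $C$ from Lemma~\ref{lem:root}, and then $T$ from Lemma~\ref{lem:lift}. Let $n$ be large. The constants hidden in $O(\cdot)$ below do not depend on $n$.

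The $T$ checkpoints of a full path $P$ in $H_n$ form a $\phi$-chain. So Lemma~\ref{lem:lift} provides $\ell$ indices of checkpoints, a triple $(R,f,h)\in\Lambda$, a tuple $\tup c(P)$, and the resulting ladder for $R$. Let $X$ be the set of all elements of these ladders, over all $P$. Then $2|X|\le4\ell\cdot2^{9nL}\le2^{10nL}$.

Every relation $R$ occurring in $\Lambda$ is $g$-thin. Label the ladders in each graph $B_R[X]$ using Lemma~\ref{lem:root}. Color each full path by its $\ell$ indices, its triple, and the label of its ladder. By~\eqref{eq:L}, the number of colors is $O(2^{CL/n})$. Since $\delta=\lfloor L/T\rfloor$ and $L\ge n$, this is at most $2^\delta/t$ for large $n$. Hence some color class contains at least a $t2^{-\delta}$ fraction of all full paths.

The sets $S$ and $F$ specified by this color correspond to two sets of checkpoint indices, one preceding the other. Apply Lemma~\ref{lem:fan} with a set $K$ that contains the indices corresponding to $S$ and avoids those corresponding to $F$. We obtain paths $P^1,\ldots,P^t$ of the same color. Let $u_1,\ldots,u_t$ be their common checkpoints corresponding to $S$, let $v_1^s,\ldots,v_t^s$ be the checkpoints of $P^s$ corresponding to $F$, and let $\tup c^s=\tup c(P^s)$. The three properties follow from Lemmas~\ref{lem:fan}, \ref{lem:lift}, and~\ref{lem:root}, respectively.
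\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One triple $(R,f,h)$ occurs in Lemma~\ref{lem:array} for infinitely many $t$. Properties \ref{it:branch}--\ref{it:cross} are first-order conditions on boundedly many indices at a time, and they survive restricting any of the three index sets. By the product Ramsey theorem and compactness, we obtain a model with such a configuration in which $a,i,s$ range over $\lambda$, and which is indiscernible in the following sense. The type of any finite part depends only on the relative order of the indices $a$, of the indices $i$, and of the indices $s$ involved. Note that in an infinite indiscernible ladder, the first coordinates are pairwise distinct, and so are the second coordinates.

The sequences $(u_a)$ and $(\tup c^s)$ are mutually indiscernible. By property~\ref{it:ladder}, the values $f(u_a,\tup c^s)$ and $h(u_a,\tup c^s)$ depend on $a$. By Lemma~\ref{lem:one}, they do not depend on $s$. So the premise of property~\ref{it:cross} holds, and indiscernibility gives
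\begin{equation}\label{eq:interleave}
R(x_i^0,y_j^s)\leftrightarrow R(x_i^0,y_j^0)\qquad\text{for all }s>0\text{ and }i\ne j.
\end{equation}

The sequences $I=(x_i^0)_{i>0}$ and $J=(v_0^s\,\tup c^s)_{s>0}$ are also mutually indiscernible. Let $(A,B)$ be a cut with $I\subseteq A$ and $J\subseteq B$, given by Lemma~\ref{lem:cut}.

Choose distinct $s,s'>0$ such that $v_0^s$ and $v_0^{s'}$ have the same $\Sigma$-type over $A$. By property~\ref{it:branch}, every $v_j^s$ with $j>0$ distinguishes them through $\phi$. Hence $v_j^s\in B$ for all $j>0$.

Since $\lambda$ is regular and greater than $\kappa$, there is an unbounded set of indices $i>0$ for which the elements $x_i^0$ have the same $\Sigma$-type over $B$. Every sufficiently large $j$ lies strictly between two such indices $i<i'$. By~\eqref{eq:interleave} and property~\ref{it:ladder}, the element $y_j^s$ distinguishes $x_i^0$ from $x_{i'}^0$ through $R$. Hence $y_j^s\in A$ for all sufficiently large $j$.

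So the term $h$ takes $\lambda$ distinct values $y_j^s=h(v_j^s,\tup c^s)$ in $A$ on arguments from $B$. This contradicts Lemma~\ref{lem:transfer}.
\end{proof}

Theorem~\ref{thm:tww} follows by taking $g=1$. As tree orders have bounded twin-width and weakly sparse relations are stable, this refutes $(\dagger)$.

\begin{proof}[Proof of Corollary~\ref{cor:none}]
Consider a class $\OO_i$ and a transduction producing a binary relation $R$ from it. The graphs $B_R[X]$ form a hereditary, monadically dependent class. By~\cite{DMPT}, for every fixed $r$ the $m$-vertex graphs in such a class have radius-$r$ merge-width $m^{o(1)}$. So $R$ is $g'$-thin for some $g'(m)=m^{o(1)}$. There are countably many choices of $i$ and of the transduction. By diagonalization, there is one nondecreasing function $g(m)=m^{o(1)}$ with $g'=O(g)$ for all of them. Apply Theorem~\ref{thm:main} to $g$.
\end{proof}

\section{Quasi-isometries}\label{sec:qi}

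A class $\CC$ \emph{embeds quasi-isometrically} into a class $\DD$ if there is an integer $c\ge1$ such that every $G\in\CC$ admits a map $\psi$ to some $D\in\DD$ with
\[
\mathrm{dist}_G(u,v)/c-c\ \le\ \mathrm{dist}_D(\psi(u),\psi(v))\ \le\ c\cdot\mathrm{dist}_G(u,v)+c
\]
for all vertices $u,v$. A class is \emph{nowhere dense} if for every $r$ there is $t$ such that none of its graphs contains, as a subgraph, a subdivision of $K_{t,t}$ in which every edge is replaced by a path of length at most $r$.

Fix such $r$ and $t$. A vertex $z$ is a \emph{hub} of a list of vertices if $t$ entries of the list can be joined to $z$ by paths of length at most $r$, possibly zero, that are pairwise disjoint apart from $z$.

\begin{lemma}\label{lem:hubs}
For every $T$ there is $b$ such that every list of at most $T$ vertices, in a graph from the class, has at most $b$ hubs.
\end{lemma}
\begin{proof}
Suppose there are very many hubs outside the list, and fix a system of $t$ paths for each. Many of the systems have the same $t$ endpoints and the same path lengths. By the sunflower lemma, we may assume that their vertex sets pairwise intersect in the same kernel. By the pigeonhole principle, we find $t$ systems in which each kernel vertex occupies the same position on the same path. Their hubs are distinct, so they lie outside the kernel, while the endpoints lie inside it. Stop every path at its first kernel vertex. The result is a forbidden subdivision of $K_{t,t}$.
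\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
Suppose $\CC_g$ embeds into a nowhere dense class with constant $c$. Put $r=2c$, take $t$ as above, put $T=(2t)^{r+1}$, and take $b$ from Lemma~\ref{lem:hubs}. Let $n$ be large and let $\psi$ be the map on $G_n$.

Consider a full path $P$ with checkpoints $v_1,\ldots,v_T$. All entries of the list $\psi(v_1^-),\ldots,\psi(v_T^-)$ lie in a breadth-first search tree of depth $r$ rooted at $\psi(v_T^+)$. By the choice of $T$, some vertex $z(P)$ of this tree is joined to $2t$ entries by downward paths that are disjoint apart from $z(P)$. So for some $k<T$, the vertex $z(P)$ is a hub of the first $k$ entries and also a hub of the remaining entries. Fix a numbering of the hubs of every list, and color $P$ by $k$ and by the numbers of $z(P)$ in these two lists.

Some color class $\Ff$ contains at least an $\varepsilon=1/(Tb^2)$ fraction of all full paths. For the value $k$ of this color, call the part of a full path up to layer $k\delta$ its \emph{prefix}, and the part from layer $(k+1)\delta$ on its \emph{suffix}. Two paths in $\Ff$ with the same prefix, or with the same suffix, have the same vertex $z(P)$.

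Whenever the remaining paths of $\Ff$ with a given prefix form less than an $\varepsilon/2$ fraction of all full paths with that prefix, delete them. Do the same for suffixes, and repeat as long as possible. In total, less than an $\varepsilon$ fraction of all full paths is deleted, so some paths remain. Fix $q$ with $2^{-q}<\varepsilon/2$. Every remaining path has the same prefix as another remaining path that diverges from it within $q$ steps after layer $k\delta$. The symmetric statement holds for suffixes.

Applying these two statements alternately gives an infinite sequence $P_0,P_1,\ldots$ of paths in $\Ff$ with the same vertex $z(P_j)$. Consider their segments between layers $k\delta$ and $(k+1)\delta$. Consecutive segments share an endpoint, alternately the first and the last one, and diverge within $q$ steps of it. For large $n$ we have $\delta>2q$. So concatenating the segments and cancelling the overlaps gives an infinite non-backtracking walk in the underlying graph of $H_n$.

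On the other hand, each $P_j$ has a checkpoint $v$ with $\psi(v^-)$ within distance $r$ of $z(P_0)$. These vertices $v^-$ are pairwise within distance $c(2r+c)$ in $G_n$. Hence all the paths $P_j$ lie in one ball of radius $(c(2r+c)+1)L$ in the underlying graph of $H_n$. For large $n$ this ball induces a finite tree, which contains no infinite non-backtracking walk.
\end{proof}

\end{document}
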